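\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[text={6.5in,9.1in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\X}{\mathfrak{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\oF}{\overline{F}}
\newcommand{\opp}{\overline{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\underline{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Norm}[1]{\Big\|#1\Big\|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

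\begin{document}
\title{The exact order of closeness of convolutions\\ of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the total variation distance between a convolution of $n$
arbitrary distributions and the $n$th convolution power of a single one.
For generalized multinomial distributions, our bound is matched by a
lower bound up to an absolute constant, for every $n$, every dimension
and all values of the parameters. This extends Ehm's two-sided estimate
to arbitrary dimension and improves the upper bounds of
\citet{roo10} and \citet{hnw26}. As an application, we determine the
order of the multivariate Poisson approximation, a problem pointed out by
\citet{roo17}. We further show that the distance to the power of the
arithmetic mean is asymptotically equal to the norm $\delta$ of the first
correction term, with a uniform error $O(\delta^{6/5})$. Approximations by
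signed measures of arbitrary order are also treated; for the first of
them, the exponent $6/5$ is optimal. The main tool is a change of measure
under which a certain Gram matrix has a small operator norm.\medskip\\
\emph{Keywords:} Convolutions, generalized multinomial distribution, lower
bounds, magic factor, multinomial approximation, permutation mixtures,
Poisson approximation, total variation distance.\medskip\\
MSC 2020: Primary 60F05; secondary 60G50, 62E17.
\end{abstract}

\section{Introduction}
\subsection{Aim of the paper}
Let $F_1,\dots,F_n$ and $G$ be distributions on a measurable Abelian
group. \citet{roo10} estimated the distance between $F_1*\dots*F_n$ and
$G^{*n}$ by bounds which have a magic factor and no dimension factor. His
main application is the approximation of a generalized multinomial
distribution by a multinomial one. In dimension one, the correct order of
this approximation was found by \citet{ehm91}. In arbitrary dimension, to
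our knowledge, no upper and lower bounds differing by an absolute constant
have been available. \citet[Section~1.1]{roo17} drew attention to the same
gap in the Poisson approximation.

We close both gaps. If $G$ is the mean of the $F_j$, the distance has the
order $\min\{1,\theta\}$, where $\theta$ is a weighted Euclidean norm of
the covariance matrix of the parameters; see (\ref{multi}). The known
bounds are of the order of $\theta$ at best, and can be larger by a power.
The upper bound holds on every measurable Abelian group.

The rest of this section fixes the notation and describes earlier work.
Section~\ref{main} contains the results, Section~\ref{examples} two
examples, and Section~\ref{proofs} the proofs.

\subsection{Notation}\label{notation}
Let $\X$ be a measurable space, $\norm{\cdot}$ the total variation norm,
$I_x$ the Dirac measure at $x$, and $\set{n}=\{1,\dots,n\}$. By $C$ and $c$
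we denote positive absolute constants, which may change from line to line;
subscripts show what else they depend on. We write $A\asymp A'$ if
$cA'\leq A\leq CA'$. The operator and Frobenius norms of a matrix are
$\norm{\cdot}_\op$ and $\norm{\cdot}_\Fr$. For a finite signed measure $V$
and a finite measure $m$, let
\[\norm{V}_m=\Big(\int\Big(\frac{\mathrm{d}V}{\mathrm{d}m}\Big)^2\dd m\Big)^{1/2}
\quad\text{if }V\ll m,\qquad \norm{V}_m=\infty\quad\text{otherwise.}\]
This quantity decreases when $m$ increases. The restriction of $V$ to a
set $A$ is $V|_A$.

For a signed measure on $\X^k$, let $\Sym$ denote the average over all
permutations of the coordinates. \emph{Products and powers of signed
measures are symmetrized tensor products}, $VW=\Sym(V\otimes W)$. This
product is commutative and associative, and
$\norm{VW}\leq\norm{V}\norm{W}$. If $\X$ is a measurable Abelian group,
then the image under $(x_1,\dots,x_k)\mapsto x_1+\dots+x_k$ turns products
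into convolutions and does not increase the norm. In particular,
\begin{equation}\label{transfer}
\norm{F_1*\dots*F_n-G^{*n}}\leq\Norm{\prod_{j=1}^nF_j-G^n}.
\end{equation}
Thus all our upper bounds remain true if the products on their left-hand
sides are read as convolutions. The \emph{multinomial case} is
\begin{equation}\label{mcase}
\X=\RR^d,\qquad F_j=\sum_{r=0}^dp_{j,r}I_{e_r},\qquad
G=\sum_{r=0}^dq_rI_{e_r},\qquad
\opp_r=\frac1n\sum_{j=1}^np_{j,r},
\end{equation}
where $e_0=0$, $e_1,\dots,e_d$ are the unit vectors, and all $\opp_r>0$.
Here the sum of a tuple determines the tuple up to order. Hence both
readings give the same norms, and equality holds in (\ref{transfer}).

Throughout, $n\geq2$, and $F_1,\dots,F_n,G$ are distributions on $\X$. Put
\begin{gather*}
\oF=\frac1n\sum_{j=1}^nF_j,\qquad \mu=n\oF,\qquad U_j=F_j-\oF,\qquad
v_j=\frac{\mathrm{d}U_j}{\mathrm{d}\mu},\qquad \Gamma_p=\sum_{j=1}^nU_j^p,\\
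V_k=\sum_{J\subseteq\set{n}:\,|J|=k}\ \prod_{j\in J}U_j,\qquad
W_\ell=\sum_{k=0}^\ell V_k\oF^{n-k}.
\end{gather*}
Then $W_n=\prod_jF_j$, $V_1=\Gamma_1=0$, $V_2=-\frac12\Gamma_2$ and
$V_3=\frac13\Gamma_3$, so that $W_1=\oF^n$. Finally, let
\[B=\Big(\int v_jv_k\dd\mu\Big)_{j,k\in\set{n}},\qquad
\varphi=\norm{B}_\Fr,\qquad
\eta=\inf\sum_{j=1}^n\big(\norm{U_j|_{A_j}}+\norm{U_j|_{\X\setminus A_j}}_\mu\big)^2,\]
the infimum being over measurable sets $A_1,\dots,A_n$. Both $\varphi$ and
$\eta$ are at most $\operatorname{tr}B$.

\subsection{Known results}\label{known}
In the multinomial case with $d=1$, \citet{ehm91} proved that
\begin{equation}\label{ehm}
\Norm{\prod_{j=1}^nF_j-\oF^n}\asymp\frac{\gamma}{1+n\opp_0\opp_1},
\qquad\text{where }\gamma=\sum_{j=1}^n(p_{j,1}-\opp_1)^2.
\end{equation}
Asymptotic formulas were given by \citet{roo00}. Upper bounds for $d\geq2$
go back to \citet{loh92} and \citet{roo01}. They were improved by
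\citet[Theorems~2.1 and~2.2]{roo10}. For $G=\oF$ and $\ell\in\set{n}$, his
results give, on any measurable Abelian group and in the convolution
sense,
\begin{equation}\label{roos}
\Norm{\prod_{j=1}^nF_j-W_\ell}\leq C_\ell\,\eta_1^{(\ell+1)/2},\qquad
\eta_1=\max_{2\leq k\leq n}\frac1k\sum_{j=1}^n
\norm{U_j*\oF^{*\lfloor(n-k)/k\rfloor}}^2\leq2\eta.
\end{equation}
In particular, the distance to $\oF^{*n}$ is at most
$21.88\operatorname{tr}B$.

The symmetrized product $\prod_jF_j$ is called a permutation mixture by
\citet{hnw24}, who bounded its $\chi^2$-divergence from $\oF^n$ in terms
of the eigenvalues of $B$; see also \citet{lh25}. Recently,
\citet[Theorem~1.2 and Corollary~1.3]{hnw26} showed that this divergence
is at most $\sum_{k=2}^n(8\ee^2\varphi)^k$. It follows that
\begin{equation}\label{hnw}
\Norm{\prod_{j=1}^nF_j-\oF^n}\leq C\varphi.
\end{equation}
The bounds (\ref{roos}) and (\ref{hnw}) are the best that we know of. Even
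their minimum does not have the correct order; see Example~\ref{design}.

In the Poisson approximation, the counterpart of (\ref{ehm}) is due to
\citet{bh84}. For $d\geq2$, see \citet{bar88} and \citet{roo17}; the latter
paper has upper and lower bounds whose quotient is unbounded. Finally,
\citet{akvz26} characterized the distance between two product measures,
and between two multinomial distributions, up to absolute constants. This
covers the special case $F_1=\dots=F_n$ of Theorem~\ref{thm1}(a) below.

\section{Main results}\label{main}
With $\nu$ and $\pi$ ranging over all distributions on $\X$ and $\X^2$,
respectively, we define
\begin{equation}\label{theta}
\sigma=\inf_\nu\norm{n(G-\oF)}_{\mu+\nu},\qquad
\theta=\inf_{\nu,\pi}\norm{\Gamma_2}_{\mu\otimes\mu+\mu\otimes\nu+\nu\otimes\mu+\pi}.
\end{equation}
Note that $\sigma=0$ if $G=\oF$, and that $\theta$ does not depend on $G$.

\begin{theorem}\label{thm1}
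\begin{itemize}
\item[\textup{(a)}] Without any restriction, we have
\begin{equation}\label{order}
c\min\{1,\sigma+\theta\}\leq\Norm{\prod_{j=1}^nF_j-G^n}\leq
C\min\{1,\sigma+\theta\}.
\end{equation}
\item[\textup{(b)}] Let $\delta=\frac12\norm{\Gamma_2\oF^{n-2}}$. Then
$\theta/312\leq\delta\leq3\theta$. If $\theta\leq1$, then
\begin{equation}\label{asymp}
\bigg|\,\Norm{\prod_{j=1}^nF_j-\oF^n}-\delta\,\bigg|\leq
\Norm{\prod_{j=1}^nF_j-W_2}\leq C\theta^{6/5}.
\end{equation}
In the last inequality, $6/5$ cannot be replaced by a larger number.
\end{itemize}
\end{theorem}

In the multinomial case, put
$\gamma_{r,s}=\sum_{j=1}^n(p_{j,r}-\opp_r)(p_{j,s}-\opp_s)$. Then
(\ref{theta}) becomes
\begin{equation}\label{multi}
\sigma^2=\min_\nu\sum_{r=0}^d\frac{n^2(q_r-\opp_r)^2}{n\opp_r+\nu_r},\qquad
\theta^2=\min_{\nu,\pi}\sum_{r,s=0}^d
\frac{\gamma_{r,s}^2}{n^2\opp_r\opp_s+n\opp_r\nu_s+n\nu_r\opp_s+\pi_{r,s}},
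\end{equation}
where $(\nu_r)$ and $(\pi_{r,s})$ are non-negative and each has sum one.
Both minimization problems are convex. Thus (\ref{order}) gives the order
of the distance between an arbitrary generalized multinomial distribution
and an arbitrary multinomial one with the same $n$.

\begin{remark}
\begin{itemize}
\item[(a)] Every choice of $\nu$ and $\pi$ yields an upper bound. Dropping
both gives $\theta\leq\varphi$, and $\pi=|\Gamma_2|/\norm{\Gamma_2}$ gives
$\theta\leq\norm{\Gamma_2}$. Moreover, $\theta\leq C\eta$ by
Theorem~\ref{thm2} below. A choice which is optimal up to a constant is
constructed in the proof of Lemma~\ref{lower}.
\item[(b)] By (\ref{order}), $\oF$ is the best choice of $G$ up to an
absolute constant. By (\ref{asymp}), the quotient of
$\norm{\prod_jF_j-\oF^n}$ and $\delta$ tends to one as either of them tends
to zero, uniformly in $n$, $\X$ and the $F_j$.
\item[(c)] For convolutions on a given group, the lower bound can fail.
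For instance, if $F_1=\oF$ is the uniform distribution on a finite group,
then $F_1*\dots*F_n=\oF^{*n}$. Accordingly, we do not supersede bounds
which use special features of the group, such as
\citet[Proposition~2.1]{roo10}. We have also made no attempt to find good
numerical values of $c$ and $C$.
\end{itemize}
\end{remark}

As a limiting case, we obtain a multivariate version of the two-sided
estimate of \citet{bh84}.

\begin{corollary}\label{poisson}
Let the $F_j$ be as in \textup{(\ref{mcase})} and let
$\lambda_r=\sum_{j=1}^np_{j,r}$. Then
\[\Norm{F_1*\dots*F_n-\bigotimes_{r=1}^d\mathrm{Po}(\lambda_r)}\asymp
\min\Bigg\{1,\ \min_{\nu,\pi}\bigg(\sum_{r,s=1}^d
\frac{(\sum_{j=1}^np_{j,r}p_{j,s})^2}
{\lambda_r\lambda_s+\lambda_r\nu_s+\nu_r\lambda_s+\pi_{r,s}}\bigg)^{1/2}\Bigg\},\]
where $\nu$ and $\pi$ range over the distributions on $\set{d}$ and
$\set{d}^2$.
\end{corollary}

We turn to the approximations of higher order.

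\begin{theorem}\label{thm2}
Let $\ell\in\set{n}$, $N=\lfloor n/(4\ell)\rfloor$ and
$\omega_\ell=\max_{2\leq p\leq2\ell+1}\norm{\Gamma_p\oF^N}^{2/p}$. Then
\begin{equation}\label{higher}
\Norm{\prod_{j=1}^nF_j-W_\ell}\leq C_\ell\,\omega_\ell^{(\ell+1)/2}
\qquad\text{and}\qquad
c\,\theta\leq\omega_\ell\leq C_\ell\min\{\eta,\ \varphi,\ \theta^{4/5}+\theta\}.
\end{equation}
In particular, for $\theta\leq1$,
\begin{equation}\label{twofifths}
\Norm{\prod_{j=1}^nF_j-W_\ell}\leq C_\ell\,\theta^{2(\ell+1)/5}.
\end{equation}
If $\ell+1$ is divisible by $3$, the exponent in
\textup{(\ref{twofifths})} is optimal, already in the multinomial case.
\end{theorem}

\begin{remark}
Up to the constants, (\ref{higher}) contains the bound in terms of $\eta$
from (\ref{roos}), for every $\ell$. In view of Theorem~\ref{thm1}, one
would expect that $\eta_1$ in (\ref{roos}) can simply be replaced by
$\theta$. The last assertion of Theorem~\ref{thm2} shows that this is false
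for $\ell=2$. We do not determine the exact order of the error for every
individual family when $\ell\geq2$.
\end{remark}

\section{Examples}\label{examples}
\begin{example}
Let $d=1$ and $\opp=\min\{\opp_0,\opp_1\}$. All $\gamma_{r,s}$ equal
$\pm\gamma$. One of the denominators in the formula for $\theta^2$ in
(\ref{multi}) is at most $(1+n\opp)^2$. For uniform $\nu$ and $\pi$, all
four are at least $(\frac12+n\opp)^2$. Hence
$\theta\asymp\gamma/(1+n\opp)$, and we recover (\ref{ehm}). Similarly, the
inner minimum in Corollary~\ref{poisson} equals
$\sum_jp_{j,1}^2/(1+\lambda_1)$, which is the order found by \citet{bh84}.
\end{example}

\begin{example}\label{design}
We use a quadratic twist of the classical design of planes in a finite
affine space. Let $R\geq1$ be an integer and $q$ an odd prime with
$q^3\geq2R$. For $x=(x_1,x_2,x_3)\in\FF_q^3$, let
\[S_x=\{(a,b,t)\in\FF_q^3:\ t=x_1a+x_2b+x_2^2a^2+x_3\}.\]
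Each $S_x$ has $q^2$ elements, and each point lies in $q^2$ of these sets.
If $(x_1,x_2)\neq(y_1,y_2)$, then $|S_x\cap S_y|=q$: solve for $b$ if
$x_2\neq y_2$, and for $a$ otherwise. For the remaining pairs $x\neq y$,
the sets are disjoint.

In (\ref{mcase}), let $n=d=Rq^3$, and identify both $\set{n}$ and
$\set{d}$ with the union of $R$ copies of $\FF_q^3$, called blocks. Let
$p_{j,0}=1-Rq^{-3}$. For $x\in\set{d}$, let $p_{j,x}=q^{-5}\one_{S_x}(j)$
if $j$ and $x$ are in the same block, and $p_{j,x}=q^{-6}$ otherwise. Then
$\opp_x=q^{-6}$ and $\opp_0^{\,n}\geq\ee^{-2R^2}$. The measure $U_j$ lives
on the block of $j$, where it has the masses
$q^{-5}(\one_{S_x}(j)-1/q)$. Within a block, $\Gamma_2$ therefore has the
masses $q^{-10}(|S_x\cap S_y|-q)$. Summing their absolute values gives
\begin{equation}\label{exupper}
\theta\leq\norm{\Gamma_2}\leq2Rq^{-5}.
\end{equation}

(a) Let $R=1$. The diagonal masses of $\Gamma_2$ show that
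$\varphi\geq cq^{-7/2}$. Since $\norm{U_j}=2q^{-3}(1-1/q)$ and
$\norm{U_j\oF^N}\geq\opp_0^N\norm{U_j}$, we have $\eta_1\geq cq^{-3}$.
So, for the distance to $\oF^n$, the bounds (\ref{roos}) and (\ref{hnw})
are at least of the orders $n^{-1}$ and $n^{-7/6}$, whereas (\ref{order})
gives $Cn^{-5/3}$.

(b) Let $x,y,z$ lie in one block, with $x_2,y_2,z_2$ distinct. The mass of
$\Gamma_3$ at $(x,y,z)$ is $q^{-15}(|S_x\cap S_y\cap S_z|-1)$. Eliminating
$b$ and $t$ from the three equations leaves one quadratic equation for
$a$, each root of which gives exactly one common point. Its leading
coefficient is a non-zero Vandermonde determinant, and its constant term
runs through $\FF_q$ as $x_3$ does. Hence there are $0$ or $2$ common
points for all but one value of $x_3$. Consequently, the part of $\Gamma_3$
belonging to one block has norm at least
$q^{-6}(1-1/q)^2(1-2/q)\geq q^{-6}/7$.

Now let $k=3R$ and $\ell=k-1$. No $U_j$ has mass at $0$. On the tuples
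with exactly $k$ non-zero entries, $\prod_jF_j-W_\ell$ thus equals
$\opp_0^{\,n-k}V_kI_0^{n-k}$. The part of $V_k$ with three entries in each
block is the product of the $R$ parts of $\frac13\Gamma_3$, and its norm
is the product of their norms, because the blocks are disjoint. Together
with (\ref{exupper}), this gives
\begin{equation}\label{exlower}
\Norm{\prod_{j=1}^nF_j-W_\ell}\geq\ee^{-2R^2}\Big(\frac{q^{-6}}{21}\Big)^R
\geq c_\ell\,\theta^{2(\ell+1)/5},
\end{equation}
while $0<\theta\to0$ as $q\to\infty$.
\end{example}

\section{Proofs}\label{proofs}
We choose the densities such that, at every point, the numbers $v_j+1/n$,
$(j\in\set{n})$ are non-negative and have sum one. The
$\mu^{\otimes2}$-density of $\Gamma_2$ is
\[\kappa(x,y)=\sum_{j=1}^nv_j(x)v_j(y),\qquad\text{and}\qquad
\iint\kappa^2\dd\mu^{\otimes2}=\varphi^2.\]
Since $\kappa+1/n=\sum_j(v_j(x)+1/n)(v_j(y)+1/n)$ takes values in $[0,1]$
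and has $\mu$-integral one in each variable, we have, for all $x$,
\begin{equation}\label{kappa}
|\kappa|\leq1,\qquad\int\kappa(x,y)\dd\mu(y)=0,\qquad
\int\kappa(x,y)^2\dd\mu(y)\leq1.
\end{equation}

\subsection{Smoothness estimates and their converses}
Let $V$ be a finite signed measure on $\X^k$, not necessarily symmetric.
Let $\mathcal{R}_i$ be the Markov operator which replaces the $i$th
coordinate by an independent one with distribution $\oF$. For
$0\leq N\leq n-1$, put
\[[V]_N=\Norm{\Sym\Big(\Big(\prod_{i=1}^k(\mathrm{Id}-\mathcal{R}_i)V\Big)
\otimes\oF^{\otimes N}\Big)},\qquad
\tau_k=n^{k/2}\binom{N+k}{k}^{-1/2}.\]
Then $[\,\cdot\,]_N$ is a seminorm with $[V]_N\leq2^k\norm{V}$. If $V$ is
a linear combination of products of $k$ signed measures of total mass
zero, then $[V]_N=\norm{V\oF^N}$. The $\tau_k$ increase with $k$, and
\begin{equation}\label{tau}
\tau_k^2\leq k!\Big(\frac{n}{N+1}\Big)^k,\qquad
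\tau_k^2\leq k^k\leq\ee^kk!\quad\text{if }N=n-k.
\end{equation}
The first inequality of the next lemma is a multilinear form of
\citet[Lemma~4.2]{roo10}.

\begin{lemma}\label{smooth}
Let $\nu$ be a measure on $\X$ with $\nu(\X)\leq2$. Then
\begin{gather*}
[V]_N\leq\tau_k\norm{V}_{\mu^{\otimes k}},\qquad
[V]_N\leq3^k\tau_k\norm{V}_{(\mu+\nu)^{\otimes k}},\\
\norm{\Gamma_2\oF^N}\leq(\tau_2^2+8\tau_1^2+16)^{1/2}\,\theta.
\end{gather*}
In particular, $\delta\leq3\theta$.
\end{lemma}
\begin{proof}
Let $V=h\mu^{\otimes k}$. Its $\oF^{\otimes k}$-density $n^kh$ has
$L^2(\oF^{\otimes k})$-norm $n^{k/2}\norm{V}_{\mu^{\otimes k}}$. The
operators $\Sym$ and $\prod_i(\mathrm{Id}-\mathcal{R}_i)$ act on densities
as commuting orthogonal projections; let $\widetilde{h}$ be the image of
$n^kh$ under both. The measure in the definition of $[V]_N$ has as its
$\oF^{\otimes(N+k)}$-density the average of the $\binom{N+k}{k}$ functions
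$\widetilde{h}((x_i)_{i\in A})$, $|A|=k$. These functions are orthogonal,
and the first inequality follows from the Cauchy--Schwarz inequality.

Next, let $V=h\,(\lambda\otimes\mu^{\otimes l})$, where $\lambda$ is a
finite measure on $\X^{k-l}$. Then $V$ is a $\lambda$-mixture of the
measures $I_x\otimes(h(x,\cdot)\mu^{\otimes l})$. Centering a Dirac factor
costs a factor of at most $2$, so that
\begin{equation}\label{mixed}
[V]_N\leq2^{k-l}\tau_l\int\norm{h(x,\cdot)}_{L^2(\mu^{\otimes l})}\dd\lambda(x)
\leq2^{k-l}\norm{\lambda}^{1/2}\tau_l\norm{h}_{L^2(\lambda\otimes\mu^{\otimes l})}.
\end{equation}
If $V=h\,(\mu+\nu)^{\otimes k}$, we expand the power into $2^k$ terms,
apply (\ref{mixed}) to each, and use the Cauchy--Schwarz inequality. The
resulting constant is at most $(1+8)^{k/2}\tau_k$. The same argument
applied to the four terms of
$\mu\otimes\mu+\mu\otimes\nu+\nu\otimes\mu+\pi$ gives the third
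inequality. For $N=n-2$, we have $\tau_2^2\leq4$ and $\tau_1^2\leq2$.
\end{proof}

The following converse concerns first moments of a sum of independent
variables and of a degenerate $U$-statistic. Two-sided estimates for such
moments are known; see \citet{kn97}, \citet{glz00} and \citet{rze19}. We
give a direct proof of the form needed here.

\begin{lemma}\label{lower}
Let $D=n(G-\oF)$. Then $\sigma\leq C\norm{D\oF^{n-1}}$ and
$\theta\leq312\,\delta$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_n$ be independent with distribution $\oF$. We use the
inequality $\E|\sum\varepsilon_i\xi_i|\leq2\E|\sum\xi_i|$ for independent
centered $\xi_i$ and independent random signs $\varepsilon_i$, and
Khinchin's inequality
$\E|\sum\varepsilon_ia_i|\geq(\frac12\sum a_i^2)^{1/2}$. If
$h\in L^1(\oF)$, $S=(\sum_{i\leq k}h(X_i)^2)^{1/2}$ and $s=\E S>0$, then
$s=k\,\E[h(X_1)^2/S]$ and $\E[S\,|\,X_1]\leq s+|h(X_1)|$. By Jensen's
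inequality,
\begin{equation}\label{jensen}
k\int\frac{h^2}{s+|h|}\dd\oF\leq s.
\end{equation}

Write $D=h\mu+D'$, where $D'\geq0$ is singular to $\mu$, and let
$s'=\norm{D'}=-n\E h(X_1)$. Then
$\norm{D\oF^{n-1}}=s'+\E|\sum_ih(X_i)|$. With $s$ as above for $k=n$, we get
\[s\leq\sqrt2\Big(2\E\Big|\sum_i\big(h(X_i)-\E h(X_i)\big)\Big|+s'\Big)
\leq3\sqrt2\,\norm{D\oF^{n-1}}.\]
Let $a=(|h|/s)\one_{\{|h|>s\}}$. By (\ref{jensen}), $\int a\dd\mu\leq2$ and
$\int h^2/(2+a)\dd\mu\leq s^2$. The measure $\nu=a\mu/4+D'/(2s')$ has mass
at most one and gives $\sigma^2\leq4s^2+2s'^2$. (If $s$ or $s'$ vanishes,
the corresponding term is omitted.) This proves the first assertion.

For the second, let $Z=\sum_{i<i'}\kappa(X_i,X_{i'})$, so that
$\delta=\frac{n}{n-1}\E|Z|$. Let $k=\lfloor n/2\rfloor\geq n/3$,
$X=(X_i)_{i\leq k}$ and $Y=(Y_i)_{i\leq k}=(X_{k+i})_{i\leq k}$. By
(\ref{kappa}),
\[\sum_{i,i'\leq k}\kappa(X_i,Y_{i'})=\E[Z\,|\,X,Y]-\E[Z\,|\,X]-\E[Z\,|\,Y],\]
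which has first absolute moment at most $3\delta$. We now introduce random
signs in each of the two indices and apply Khinchin's inequality twice,
with Minkowski's inequality in between. This gives
\[s:=\E S\leq24\,\delta,\qquad\text{where now }
S=\Big(\sum_{i,i'\leq k}\kappa(X_i,Y_{i'})^2\Big)^{1/2}.\]
We may assume that $s>0$. Put $\mu_1=k\oF$ and
$u(x)=\E(\sum_{i'\leq k}\kappa(x,Y_{i'})^2)^{1/2}$. We have
$s=k^2\E[\kappa(X_1,Y_1)^2/S]$ and
$\E[S\,|\,X_1=x,Y_1=y]\leq s+u(x)+u(y)+|\kappa(x,y)|$. Moreover,
$\E(\sum_{i\leq k}u(X_i)^2)^{1/2}\leq s$ by Minkowski's inequality. Hence
Jensen's inequality and (\ref{jensen}) give
\begin{equation}\label{two}
\iint\frac{\kappa(x,y)^2}{s+u(x)+u(y)+|\kappa(x,y)|}\dd\mu_1^{\otimes2}\leq s,
\qquad\int\frac{u^2}{s+u}\dd\mu_1\leq s.
\end{equation}
Define
\[a=\frac us\,\one_{\{u>s\}},\qquad
b=\frac{|\kappa|}{s}\,\one_{\{|\kappa(x,y)|>s+u(x)+u(y)\}}.\]
By (\ref{two}), $\int a\dd\mu_1\leq2$ and
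$\iint b\dd\mu_1^{\otimes2}\leq2$. Since $\mu\leq3\mu_1$, the measures
$\nu=a\mu/6$ and $\pi=b\mu^{\otimes2}/18$ have mass at most one. The first
denominator in (\ref{two}) is at most $s(6+2a(x)+2a(y)+b)$. Therefore
\[\theta^2\leq\iint\frac{18\,\kappa^2}{18+3a(x)+3a(y)+b}\dd\mu^{\otimes2}
\leq162\,s^2\leq(312\,\delta)^2.\qedhere\]
\end{proof}

The second inequality of the next lemma is, up to the constant, a
consequence of \citet[Theorem~1.2]{hnw26}. We include a short proof which,
like theirs, uses the moments of a random bilinear form.

\begin{lemma}\label{frob}
We have $\varphi^2\leq\theta^2+2\theta$ and
$\norm{V_k\oF^{n-k}}\leq(C\varphi)^{k/2}$ for $2\leq k\leq n$.
\end{lemma}
\begin{proof}
Let $m=\mu\otimes\mu+\mu\otimes\nu+\nu\otimes\mu+\pi$. By (\ref{kappa}),
$\int\kappa^2\dd m\leq\varphi^2+3$. Hence
$\varphi^2=\int\kappa\dd\Gamma_2\leq\norm{\Gamma_2}_m(\varphi^2+3)^{1/2}$.
So $\varphi^4\leq\theta^2(\varphi^2+3)$, which implies the first assertion.

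Let $\zeta_1,\dots,\zeta_n$ be independent copies of $2\ee^{\mathrm{i}T}$,
where $T$ has a density proportional to $1+\cos t$ over one period. Then
$\E\zeta_j=1$ and $\E\zeta_j^l=0$ for $l\geq2$. The variables
$\xi_j=\zeta_j-1$ are centered and bounded by $3$. Since $\sum_jU_j=0$,
\[V_k=\frac1{k!}\E\Big(\sum_j\zeta_jU_j\Big)^k
=\frac1{k!}\E\Big(\sum_j\xi_jU_j\Big)^k.\]
The density of $V_k$ is real. Squaring and integrating it, we obtain
$\norm{V_k}_{\mu^{\otimes k}}^2=(k!)^{-2}\,\E(\xi^{\top}B\xi')^k$, where
$\xi'$ is an independent copy of $\xi$. By Hoeffding's inequality,
$\norm{\sum_ja_j\xi_j}_{L^k}\leq C\sqrt{k}\,(\sum_j|a_j|^2)^{1/2}$. Using
this twice, with Minkowski's inequality in $L^{k/2}$ in between, we get
\[\norm{\xi^\top B\xi'}_{L^k}\leq
C\sqrt{k}\Big(\sum_j\norm{(B\xi')_j}_{L^k}^2\Big)^{1/2}\leq Ck\varphi.\]
By Lemma~\ref{smooth} and (\ref{tau}),
$\norm{V_k\oF^{n-k}}\leq k^{k/2}(Ck\varphi)^{k/2}/k!\leq(C\varphi)^{k/2}$.
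\end{proof}

\subsection{A lemma on power sums}
For small $\theta$, Lemma~\ref{frob} bounds the terms with $k\geq4$ by a
multiple of $\theta$, but for $k=3$ it only gives $\theta^{3/4}$. The
following lemma removes this obstacle and is the core of the paper.

\begin{lemma}\label{power}
Let $\theta\leq1$, $p\geq3$, $L\geq1$ and $n/L\leq N+1\leq n$. Then
\[\norm{\Gamma_p\oF^N}\leq C_{p,L}\,\theta^{\alpha},\qquad\text{where }
\alpha=\frac{p(p-1)}{2p-1}.\]
\end{lemma}
\begin{proof}
In this proof, $C$ may depend on $p$ and $L$. If $\theta=0$, then
$\varphi=0$ and all $U_j$ vanish. So let $\theta>0$. We note that
$\alpha<p/2-1/4$.

\emph{Step 1: change of measure.} Choose $\nu$ and $\pi$ for which the norm
in (\ref{theta}) is at most $2\theta$. Let $a$ and $b$ be the densities of
their absolutely continuous parts with respect to $\mu$ and
$\mu^{\otimes2}$, and put $\bar{a}(x,y)=1+a(x)+a(y)$. Then
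$\iint\kappa^2/(\bar a+b)\dd\mu^{\otimes2}\leq4\theta^2$. By convexity, we
may assume that $b$ is symmetric. Write $\kappa=\kappa_1+\kappa_2$ with
$\kappa_2=\kappa b/(\bar a+b)$. Then, using the Cauchy--Schwarz inequality
for $\kappa_2$,
\[\iint\frac{\kappa_1^2}{\bar a}\dd\mu^{\otimes2}\leq4\theta^2,\qquad
\iint|\kappa_2|\dd\mu^{\otimes2}\leq2\theta.\]
Define
\[u(x)=\frac1{2\theta}\int|\kappa_2(x,y)|\dd\mu(y),\qquad g=1+a+u,\qquad
m=g\mu.\]
Then $\int u\dd\mu\leq1$, and the measure $m-\mu$ has mass at most $2$.

For a measurable set $A$, let $B^A$ be the matrix with the entries
$\int_Av_jv_k\,g^{-1}\dd\mu$. We have $B^A=\Phi\Phi^*$, where
$\Phi:L^2(\mu)\to\RR^n$ is given by $(\Phi f)_j=\int_Afv_jg^{-1/2}\dd\mu$.
The operator $\Phi^*\Phi$ has the kernel
$\one_{A\times A}\,\kappa/\sqrt{g(x)g(y)}$. It splits as $K_1+K_2$
according to $\kappa=\kappa_1+\kappa_2$. Since $g(x)g(y)\geq\bar a$, the
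Hilbert--Schmidt norm of $K_1$ is at most $2\theta$. The operator $K_2$ is
self-adjoint and, as in Schur's test,
\[|\langle K_2f,f\rangle|\leq\iint_{A\times A}|\kappa_2|\,
\frac12\Big(\frac{f(x)^2}{g(x)}+\frac{f(y)^2}{g(y)}\Big)\dd\mu^{\otimes2}
\leq2\theta\,\sup_A\frac ug\int f^2\dd\mu.\]
By the polar decomposition, $\Phi\Phi^*=O\,\Phi^*\Phi\,O^*$ for a partial
isometry $O$. Hence
\begin{equation}\label{split}
B^A=Q^A+R^A,\qquad\norm{Q^A}_\Fr\leq2\theta,\qquad
\norm{R^A}_\op\leq2\theta\sup_A\frac ug.
\end{equation}
Also, $\norm{B^A}_\Fr\leq\varphi\leq\sqrt{3\theta}$ by Lemma~\ref{frob}.
So each of the three matrices in (\ref{split}) has Frobenius norm at most
$4\sqrt\theta$ and operator norm at most $4\theta$. In particular, all
their entries are bounded by $4\theta$ in absolute value.

\emph{Step 2: two $L^2$ bounds.} For $J\subseteq\set{n}$ and measurable
sets $A_1,\dots,A_p$, let
\[T=\sum_{j\in J}\bigotimes_{l=1}^pU_j|_{A_l},\qquad\text{so that}\qquad
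\norm{T}_{m^{\otimes p}}^2=\sum_{j,k\in J}\prod_{l=1}^pB^{A_l}_{jk}.\]
We insert (\ref{split}) and expand. In each of the resulting sums, we
apply the Cauchy--Schwarz inequality to two factors and bound the others
by their operator norms. A sum containing a factor $Q^{A_l}$ is at most
$2\theta\cdot4\sqrt\theta\cdot(4\theta)^{p-2}$. The remaining sum, which
contains only the $R^{A_l}$, is at most
$C\theta^{p-2}\min_l\norm{R^{A_l}}_\op$; here we use $p\geq3$. It is also
at most $|J|\prod_l\norm{R^{A_l}}_\op$, because the Frobenius norm of a
$J\times J$ submatrix is at most $|J|^{1/2}$ times the operator norm. With
$\rho_l=\sup_{A_l}u/g$, Lemma~\ref{smooth} and (\ref{tau}) now give
\begin{align}
[T]_N&\leq C\theta^{p/2-1/4}+C\big(\theta^{p-1}\min_l\rho_l\big)^{1/2},\label{l2a}\\
[T]_N&\leq C\theta^{p/2-1/4}+C\big(|J|\,\theta^p\rho_1\cdots\rho_p\big)^{1/2}.\label{l2b}
\end{align}

\emph{Step 3: level sets.} Let
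$t=\lceil\frac{p-1}{2p-1}\log_2(1/\theta)\rceil$. We partition $\X$ into
the sets
\[E_i=\{2^{-i-1}<u/g\leq2^{-i}\},\quad(0\leq i<t),\qquad
E_t=\{u/g\leq2^{-t}\}.\]
The part of $\Gamma_p$ on which some coordinate lies in $E_t$ is a sum of
$p$ measures of the type $T$, each having one $A_l$ equal to $E_t$. By
(\ref{l2a}), its seminorm is at most
$C\theta^{p/2-1/4}+C(\theta^{p-1}2^{-t})^{1/2}\leq C\theta^\alpha$. It
remains to estimate the restrictions $T_{\mathbf i}$ of $\Gamma_p$ to
$E_{i_1}\times\dots\times E_{i_p}$ for
$\mathbf{i}\in\{0,\dots,t-1\}^p$.

Fix $\mathbf{i}$ and put $M=2^{i_1+\dots+i_p}$. For $i<t$, we have
$\mu(E_i)\leq m(E_i)\leq2^{i+1}\int u\dd\mu\leq2^{i+1}$. Applying $\Phi$
with $A=E_i$ to the function $g^{1/2}\one_{E_i}$, we get
$\sum_jU_j(E_i)^2\leq4\theta\,m(E_i)\leq8\theta\,2^i$. So the numbers
$z_j=\max_l2^{-i_l}|U_j(E_{i_l})|$ satisfy $\sum_jz_j^2\leq8p\,\theta$.
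Since $v_j\geq-1/n$, we have $|v_j|\leq v_j+2/n$, and hence
\begin{equation}\label{l1}
\norm{U_j|_{E_{i_l}}}\leq2^{i_l}\Big(z_j+\frac4n\Big).
\end{equation}
Let $\varepsilon=\theta^{1/2}M^{-3/(2p-2)}$ and $J=\{j:z_j>\varepsilon\}$,
so that $|J|\leq8pM^{3/(p-1)}$. We use (\ref{l2b}) for the summands of
$T_{\mathbf i}$ with $j\in J$. By (\ref{l1}), the other summands together
have total variation norm at most
\[M\sum_{j\notin J}\Big(z_j+\frac4n\Big)^p\leq
CM\big(n^{1-p}+\varepsilon^{p-2}\theta\big).\]
This gives
$[T_{\mathbf i}]_N\leq
C(\theta^{p/2-1/4}+\theta^{p/2}M^{(4-p)/(2p-2)}+Mn^{1-p})$.
Alternatively, we can use (\ref{l2b}) with $J=\set{n}$. Taking the better
of the two bounds, we find
\begin{equation}\label{cell}
[T_{\mathbf i}]_N\leq C\Big(\theta^{p/2-1/4}+\theta^{p/2}M^{(4-p)/(2p-2)}
+\min\big\{Mn^{1-p},\,(n\theta^p/M)^{1/2}\big\}\Big).
\end{equation}

\emph{Step 4: summation.} There are $t^p$ multi-indices, and $t$ is
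logarithmic in $1/\theta$. So the first term in (\ref{cell}) contributes
at most $C\theta^\alpha$, and so does the second if $p\geq4$. If $p=3$,
the second term contributes
\[\theta^{3/2}\Big(\sum_{i<t}2^{i/4}\Big)^3\leq C\theta^{3/2}2^{3t/4}
\leq C\theta^{3/2-3/10}=C\theta^\alpha.\]
The minimum in (\ref{cell}) is at most the geometric mean of its two
entries with the weights $\frac1{2p-1}$ and $\frac{2p-2}{2p-1}$. In this
mean, $n$ cancels, and it equals $\theta^\alpha M^{-(p-2)/(2p-1)}$. Its sum
over $\mathbf{i}$ is at most $C\theta^\alpha$. Since
$\norm{\Gamma_p\oF^N}=[\Gamma_p]_N$, the lemma follows.
\end{proof}

\subsection{Remaining proofs}
We first collect the estimates for the single terms. We claim that, for
$2\leq k\leq n$,
\begin{equation}\label{terms}
\norm{V_k\oF^{n-k}}\leq
\begin{cases}C^k\theta^{\max\{1,k/4\}},&\text{if }\theta\leq1,\\
C^k\theta^{k/2},&\text{if }\theta\geq1.\end{cases}
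\end{equation}
For $\theta\geq1$, and for $k\geq4$, this follows from Lemma~\ref{frob}.
For $k=2$, it is the inequality $\delta\leq3\theta$. For $k=3$ and
$\theta\leq1$, it is Lemma~\ref{power} with $p=L=3$ and $N=n-3$.

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
Let $D=n(G-\oF)$ and $\Delta=\norm{\prod_jF_j-G^n}$. For $\rho\in[0,1]$, put
\[f(\rho)=\prod_{j=1}^n(\oF+\rho U_j)-\Big(\oF+\frac\rho nD\Big)^n
=\sum_{k=1}^n\rho^kH_k,\qquad
H_k=\Big(V_k-\binom nk\frac{D^k}{n^k}\Big)\oF^{n-k}.\]
Lemma~\ref{smooth} and (\ref{tau}) give
\begin{equation}\label{Dk}
\binom nkn^{-k}\norm{D^k\oF^{n-k}}\leq
\frac{3^k(\ee^kk!)^{1/2}}{k!}\,\sigma^k\leq(5\sigma)^k.
\end{equation}
If $\sigma+\theta$ is below a suitable absolute constant, then
(\ref{terms}) and (\ref{Dk}) imply that
$\Delta\leq\sum_k\norm{H_k}\leq C(\sigma+\theta)$. Otherwise we use
$\Delta\leq2$. This proves the upper bound.

For the lower bound, we use the standard noise operator
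$\prod_{i=1}^n(\rho\,\mathrm{Id}+(1-\rho)\mathcal{R}_i)$. It is a Markov
operator and maps $f(1)$ to $f(\rho)$. Hence $\norm{f(\rho)}\leq\Delta$
for all $\rho\in[0,1]$. Let
\[\Lambda=\max\{1,\sigma,\sqrt\theta\},\qquad
s=\frac\sigma\Lambda+\frac\theta{\Lambda^2}\geq\min\{1,\sigma+\theta\},\qquad
H_k'=\Lambda^{-k}H_k.\]
By (\ref{terms}) and (\ref{Dk}), there is an absolute constant
$C'\geq1$ such that $\norm{H_k'}\leq(C')^ks$ for all $k$. By
Lemma~\ref{lower} and (\ref{Dk}),
\[\norm{H_1'}\geq\frac{c\,\sigma}\Lambda,\qquad
\norm{H_2'}\geq\frac{\theta}{312\Lambda^2}-\frac{25\sigma}\Lambda.\]
Therefore $s\leq C''(\norm{H_1'}+\norm{H_2'})$ with an absolute constant
$C''$. Let $h(x)=xH_1'+x^2H_2'$ and $0<\rho\leq1/(4C')$. Comparing $h(x)$
with $f(x/\Lambda)$, we get
\[\norm{h(x)}\leq\Delta+16(C'\rho)^3s\qquad\text{for }x\in\{\rho,2\rho\}.\]
Since $2\rho H_1'=4h(\rho)-h(2\rho)$ and $2\rho^2H_2'=h(2\rho)-2h(\rho)$,
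it follows that
\[\rho^2s\leq4C''\big(\Delta+16(C'\rho)^3s\big).\]
For a sufficiently small absolute value of $\rho$, this yields
$s\leq C\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Write $\omega=\omega_\ell$. We have $N\leq n-2$ and $N+1\geq n/(4\ell)$.
By Lemma~\ref{lower},
$\theta\leq312\,\delta\leq156\norm{\Gamma_2\oF^N}\leq156\,\omega$.

Let $2\leq k\leq\min\{n,2\ell+1\}$. By Newton's identities, $V_k$ is the
average, over all permutations of $\set{k}$, of the products
$\pm\Gamma_{p_1}\cdots\Gamma_{p_i}$, where $p_1,\dots,p_i$ are the cycle
lengths. Since $\Gamma_1=0$, only products with all $p_l\geq2$, and hence
with $i\leq\ell$, occur. We have $\ell N\leq n-k$: this is clear if $N=0$,
and otherwise $n\geq4\ell$ and $n-k\geq n/4$. So each factor can be given
its own copy of $\oF^N$, and
\[\norm{V_k\oF^{n-k}}\leq\omega^{k/2}.\]
If $\omega$ is below a suitable absolute constant, we use (\ref{terms})
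for $k\geq2\ell+2$ and obtain
\[\Norm{\prod_{j=1}^nF_j-W_\ell}\leq\sum_{k=\ell+1}^{2\ell+1}\omega^{k/2}
+\sum_{k\geq2\ell+2}(C\theta)^{k/4}\leq C_\ell\,\omega^{(\ell+1)/2}.\]
Otherwise, the left-hand side is at most
$2+\sum_{k=2}^\ell\omega^{k/2}\leq C_\ell\,\omega^{(\ell+1)/2}$.

We now estimate $\omega$ from above. Let $2\leq p\leq2\ell+1$. Since
$\norm{\Gamma_p}_{\mu^{\otimes p}}^2=\sum_{j,k}B_{jk}^p\leq\varphi^p$,
Lemma~\ref{smooth} gives $\omega\leq C_\ell\varphi$. With
$N'=\lfloor N/p\rfloor$, we have $N'+1\geq n/(4\ell p)$. For arbitrary
sets $A_j$, the same lemma gives
\[\norm{U_j\oF^{N'}}\leq2\norm{U_j|_{A_j}}
+(4\ell p)^{1/2}\norm{U_j|_{\X\setminus A_j}}_\mu.\]
Together with
$\norm{\Gamma_p\oF^N}\leq\sum_j\norm{U_j\oF^{N'}}^p\leq
(\sum_j\norm{U_j\oF^{N'}}^2)^{p/2}$, this shows that
$\omega\leq C_\ell\eta$. If $\theta\geq1$, then
$\varphi\leq\sqrt3\,\theta$, so that $\omega\leq C_\ell\theta$. If
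$\theta\leq1$, then $\omega\leq C_\ell\theta^{4/5}$, by Lemma~\ref{smooth}
for $p=2$ and by Lemma~\ref{power} for $p\geq3$, because
$2(p-1)/(2p-1)\geq4/5$. This proves (\ref{higher}) and (\ref{twofifths}).
The optimality follows from (\ref{exlower}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(b)]
The bounds for $\delta$ are contained in Lemmas~\ref{smooth}
and~\ref{lower}. Since $\delta=\norm{W_2-\oF^n}$, the remaining assertions
follow from the triangle inequality and Theorem~\ref{thm2} with $\ell=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poisson}]
We append $n'-n$ factors $I_0$, which does not change $F_1*\dots*F_n$, and
apply (\ref{order}) to the enlarged family, with $G$ equal to its mean. As
$n'\to\infty$, the multinomial distribution $G^{*n'}$ tends to
$\bigotimes_r\mathrm{Po}(\lambda_r)$ in total variation. For the enlarged
family and $r,s\geq1$, we have $n'\opp_r=\lambda_r$ and
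$\gamma_{r,s}=\sum_{j=1}^np_{j,r}p_{j,s}-\lambda_r\lambda_s/n'$. The
numbers $\gamma_{r,s}$ with $rs=0$ remain bounded, because the rows and
columns of $(\gamma_{r,s})$ have sum zero, whereas $n'\opp_0\to\infty$.
So, uniformly in $\nu$ and $\pi$, the terms with $rs=0$ in the formula for
$\theta^2$ in (\ref{multi}) tend to zero, and the others tend to those in
the corollary. In the limit, nothing is gained by giving $\nu$ or $\pi$
mass at the index $0$. Hence $\theta$ tends to the inner minimum in the
corollary.
\end{proof}

\end{document}
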